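\documentclass[preprint,aps,tightenlines]{revtex4}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\begin{document}
\title{Chaos from Parametric Resonance in Every Instability Region}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study Hill's equation with a winding condition that keeps the solution in $[-1,1]$. We prove that the wound equation is chaotic whenever the Floquet index is positive and the coefficient is not constant. No assumption on the size or genericity of the driving is needed. We also examine the proposed equality between the Floquet index and the Lyapunov exponent. It fails for the strongly driven Mathieu equation, where the mean Lyapunov exponent is $O(\ln q)$ while the Floquet index can be of order $\sqrt q$. It holds exactly if the winding is applied once per period.
\end{abstract}

\maketitle

\section{Introduction}

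Nearby solutions separate exponentially both in parametric resonance and in chaos. In the first case they run off to infinity, while in the second they stay confined. Kobes and Pele\v{s} \cite{KP} proposed that a winding condition converts the first behavior into the second, with a Lyapunov exponent equal to the Floquet index. Their evidence was numerical, at one resonant choice of parameters in each of two models. This leaves open whether resonance always produces chaos, and whether the two exponents really agree.

Up to changes of sign, winding is elastic reflection between two walls. Chaos has been proved in related impact systems under special conditions on the driving. Ruiz-Herrera and Torres \cite{RT} constructed particular forcings, Mar\`o \cite{Ma} treated a ball on a sufficiently fast racket, and Lamas and Mar\`o \cite{LM} treated the Fermi--Ulam model above a threshold on the acceleration of the wall. Variational methods give chaos in smooth systems by joining homoclinic solutions \cite{CR,Se}, or heteroclinic ones \cite{BS}. They rest on a nondegeneracy condition that excludes a continuum of such solutions and is usually hard to verify.

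Here we prove that winding turns \emph{every} resonant Hill equation with a nonconstant coefficient into a chaotic system (Theorem~\ref{th:chaos}). To our knowledge this was not known even for the Mathieu equation. The new step handles a possible continuum of homoclinic solutions. We show that the singularity caused by grazing the wall cannot cancel along the continuum, and that it pins the solutions to be joined. We then show that the equality of exponents fails for continuous winding (Theorem~\ref{th:log}) and holds for winding once per period (Theorem~\ref{th:saw}).

Several tools are borrowed: the dual action principle \cite{CES}, concentration compactness \cite{Li}, gluing by a min--max over amplitudes and shapes \cite{LW}, and the idea of Aubry's crossing lemma \cite{AL}. The grazing singularity is that of Nordmark \cite{No}.

\subsection{Floquet Index}

Let $a$ be continuous with period $T$, and consider
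\begin{equation}
\ddot y+a(t)y=0 .
\label{hill}
\end{equation}
If the Floquet index $\mu$ is positive, there are real solutions $u,v$ with \cite{MW}
\[
u(t+T)=\rho u(t),\quad v(t+T)=v(t)/\rho,\quad |\rho|=e^{\mu T},\quad \dot uv-u\dot v=1 .
\]
Either both have infinitely many zeros, as in the instability tongues, or neither has a zero. The Green function
\[
G(t,s)=u(\min(t,s))\,v(\max(t,s))
\]
and its one-sided first derivatives are $O(e^{-\mu|t-s|})$. For a finite signed measure $\nu$, the only bounded solution of $-\ddot y-ay=\nu$ is $G\nu=\int G(\cdot,s)\,d\nu(s)$. The Wronskian normalization gives
\begin{equation}
G(s,s)+G(s',s')-2G(s,s')=|s-s'|+O(|s-s'|^2).
\label{kink}
\end{equation}

\subsection{Lyapunov Exponents}

A \emph{wound solution} takes values in $[-1,1]$, regarded as a circle, and obeys Eq.~(\ref{hill}) except at a locally finite set of \emph{crossings}. At a crossing it reaches $\pm1$ with nonzero velocity $p=\dot y$ and restarts from $\mp1$ with the same velocity. Touching $\pm1$ with zero velocity is not a crossing.

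A variation $(\xi,\eta)=(\delta y,\delta p)$ obeys Eq.~(\ref{hill}) between crossings. At a crossing the force jumps by $\pm2a$, and a neighboring solution meets this jump earlier or later by $|\xi/p|$. This gives the standard saltation rule \cite{Mu}
\begin{equation}
\xi\mapsto\xi,\qquad \eta\mapsto\eta+2a\,\xi/|p| .
\label{salt}
\end{equation}
With $F$ the map over one period, the Lyapunov exponent is $\lambda=\limsup_n (nT)^{-1}\ln\|DF^n\|$. If rule (\ref{salt}) is omitted, the result is $\mu$ for every trajectory. This is the unwinding by which Ref.~\cite{KP} explains the agreement of the two exponents.

\section{Hill Equation}

\begin{theorem}\label{th:chaos}
Suppose that $\mu>0$ and $a$ is not constant. There are $R>0$ and multiples $D,L$ of $2T$, both larger than $2R$, with the following property. Given any $\omega\in\{0,1\}^{\mathbb Z}$, put
\[
c_0=0,\qquad c_{j+1}=c_j+L+D\omega_j .
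\]
Then some wound solution has a crossing in every window $[c_j-R,c_j+R]$ and satisfies $|y|\le1/2$ outside the windows. The velocities are bounded uniformly in $\omega$.
\end{theorem}

The exception is necessary. If $a=-\mu^2$, the energy is conserved, crossings are equally spaced, and the motion is integrable. The theorem covers every unstable Mathieu equation with $q\ne0$, however close to a stability boundary.

The theorem implies positive entropy and exponential sensitivity. Choose one solution for each code. If two codes differ among $\omega_0,\dots,\omega_{n-1}$, then by time $n(L+D)+R$ one solution has had $|y|=1$ while the other had $|y|\le1/2$. There are thus $2^n$ separated orbits, and
\[
h_{\rm top}\ge\frac{\ln2}{L+D}.
\]
Next, cover the initial conditions by $O(2^n/n^2)$ squares of side $n2^{-n/2}$. For fair coin tosses, the squares containing only one string $\omega_0\dots\omega_{n-1}$ have total probability $O(n^{-2})$. By the Borel--Cantelli lemma, for almost every code and all large $n$, another solution starts within $2n2^{-n/2}$ and separates to distance $1/2$ by time $n(L+D)+R$.

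For the proof we change the sign of $y$ after every crossing. This gives a \emph{bouncing solution}, and the procedure is reversible. A bouncing solution is continuous, has $|y|\le1$, and obeys Eq.~(\ref{hill}) except at isolated \emph{impacts}, where $|y|=1$ and a nonzero velocity is reversed. The measure $-\ddot y-ay$ has one atom at each impact. The atom has the sign of $y$, and its size, the \emph{impulse}, is twice the speed. Since impacts do not accumulate, a bouncing solution is determined by its values on any interval.

\subsection{Ground States}

Write $\|\nu\|$ for the total variation of a measure, and put
\[
Q(\nu,\nu')=\iint G\,d\nu\,d\nu',\qquad Q(\nu)=Q(\nu,\nu),\qquad
\gamma=\sup_{\|\nu\|\le1}Q(\nu).
\]
The form $Q$ need not be positive, but $0<\gamma<\infty$ by Eq.~(\ref{kink}) and the boundedness of $G$. We call a maximizer a \emph{ground state}. Translations will always be by multiples of $2T$, which preserve $Q$.

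\begin{lemma}\label{cc}
Suppose $\|\nu_n\|\le1$ and $Q(\nu_n)\to\gamma$. After translations, a subsequence is tight and converges weakly to a ground state $\nu$, and $G\nu_n\to G\nu$ uniformly.
\end{lemma}

\noindent\emph{Proof.} Since $Q(\nu_n)\le\sup|G\nu_n|$, we can translate so that $|G\nu_n|\ge\gamma/2$ somewhere in $[0,2T]$. Along a subsequence, $|\nu_n|$ converges vaguely to a measure of mass $\theta\le1$. The decay of $G$ gives $\theta>0$. Choose $r_n\to\infty$ so slowly that the masses of $|\nu_n|$ on $[-r_n,r_n]$ and on $[-2r_n,2r_n]$ both tend to $\theta$. The interaction of the inner and outer parts tends to zero, so $\gamma\le\gamma\theta^2+\gamma(1-\theta)^2$. Hence $\theta=1$, which is tightness. The other claims follow from the continuity and decay of $G$. $\square$

\medskip
We derive the equations of motion for several measures at once. A \emph{chain} is a finite family $\nu_i$, with $\|\nu_i\|\le1$, carried by closed intervals $I_i$ at mutual distances at least $1$. We require the matrix $\Gamma_{ik}=Q(\nu_i,\nu_k)$ to differ from $\gamma$ times the identity by at most $\gamma/5$ in the maximum row sum norm. Define
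\[
m=\Gamma^{-1}(1,\dots,1)^{\top},\qquad \Phi=\sum_i m_i,\qquad y=\sum_i m_iG\nu_i .
\]
Then $3/4\le\gamma m_i\le5/4$ and $\int y\,d\nu_i=1$. Moreover, $y$ and its Lipschitz constant are bounded in terms of $a$ alone.

\begin{lemma}\label{el}
Suppose that $\nu_j$ minimizes $\Phi$ locally, in the weak topology, among measures on $I_j$ of norm at most $1$. Then $\|\nu_j\|=1$ and $y$ is a bouncing solution in the interior of $I_j$. The measure $\nu_j$ consists of atoms separated by at least some $\ell>0$ depending only on $a$.
\end{lemma}

\noindent\emph{Proof.} Replace $\nu_j$ by $\nu_j+\zeta$, and let $E$ be the change in $\Gamma$. Matrix algebra gives
\begin{equation}
\Delta\Phi=-2m_j\int y\,d\zeta-m_j^2Q(\zeta)+(Em)^{\top}(\Gamma+E)^{-1}(Em).
\label{var}
\end{equation}
For small $E$, the last term is at most a constant times $\big(|Q(\zeta)|+\sum_i|Q(\nu_i,\zeta)|\big)^2$.

First take $\zeta=\theta(\pm\delta_s-\nu_j)$, with $s\in I_j$ and $\theta\downarrow0$. This gives $|y|\le1$ on $I_j$. Since $\int y\,d\nu_j=1$, we get $\|\nu_j\|=1$, with $y=1$ on the support of the positive part and $y=-1$ on that of the negative part. The Lipschitz bound keeps these two supports apart.

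Next let $s\ne s'$ be support points of the same sign, say positive. Let $\nu'$ be the restriction of $\nu_j$ to a small neighborhood of $s'$, normalized to mass one. Take $\zeta=\theta(\delta_s-\nu')$ with $\theta$ small. Then $\int y\,d\zeta=0$. As the neighborhood shrinks, Eqs.~(\ref{kink}) and (\ref{var}) give
\[
\theta^{-2}\Delta\Phi\le-m_j^2|s-s'|+C|s-s'|^2+o(1).
\]
Thus $|s-s'|$ is bounded below.

Finally, consider an interior atom at $s$, say of weight $c>0$. Write $\dot y(s^-)=w_-$ and $\dot y(s^+)=-w_+$, so that $w_-+w_+=m_jc$. For $\zeta=c(\delta_{s+h}-\delta_s)$ and $\pm h>0$,
\[
\Delta\Phi=m_jc\,|h|\,(2w_\pm-m_jc)+O(h^2).
\]
Both $w_\pm$ are therefore at least $m_jc/2$. They must be equal, which is the reflection law. $\square$

\medskip
A ground state $\nu$ is a chain with one member and $I_1=\mathbb R$. Hence $y=G\nu/\gamma$ is a bouncing solution. It decays at both ends, so it has finitely many impacts. For any compactly supported measure define
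\[
\alpha(\nu)=\gamma^{-1}\int v\,d\nu,\qquad \beta(\nu)=\gamma^{-1}\int u\,d\nu .
\]
Then $G\nu/\gamma$ equals $\alpha u$ to the left of the support and $\beta v$ to the right. For a ground state, uniqueness shows that $\alpha$ and $\beta$ are nonzero and that either one determines it. Replacing $\nu$ by $-\nu$ if necessary, we take $\alpha>0$.

Let $S$ be the set of values of $\alpha$ on these ground states. Translation by $2T$ sends $(\alpha,\beta)$ to $(\alpha/\kappa,\kappa\beta)$, where $\kappa=e^{2\mu T}$. Thus $\kappa S=S$.

The ground states with $\alpha$ in a compact subset of $(0,\infty)$ form a compact set, and their solutions decay uniformly. Indeed, by Lemma~\ref{cc} any sequence of them has a subsequence whose translates converge, with uniformly convergent solutions. The translates have uniformly bounded supports, so their values of $\alpha$ have a nonzero limit. The translations are therefore bounded. In particular, a ground state depends continuously on $\alpha\in S$. We write $B(\alpha)=|\beta|$.

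\subsection{Grazing}

\begin{lemma}\label{order}
Let $y,\tilde y$ be the solutions of ground states with $0<\alpha<\tilde\alpha$. Then $W=y\dot{\tilde y}-\dot y\tilde y\le0$ at all times without an impact.
\end{lemma}

\noindent\emph{Proof.} The Wronskian $W$ changes only at impacts. Run through the atoms of the two measures in order of time, in either order at a common time, and switch each one on continuously. At each stage we have a time $t$ and decompositions $\nu=\nu_1+\nu_2$ and $\tilde\nu=\tilde\nu_1+\tilde\nu_2$, where the subscript $1$ marks the part already switched on. The velocities and $W$ vary continuously with the stage. Put $x=\|\nu_1\|$ and $\tilde x=\|\tilde\nu_1\|$.

Suppose $W=0$ at a stage other than $x=\tilde x=0$ or $x=\tilde x=1$. Both phase points are nonzero, so that of $\tilde y$ is $k$ times that of $y$ for some $k\ne0$. Let $z$ equal $\tilde y$ before $t$ and $ky$ after $t$. Then $z=G(\tilde\nu_1+k\nu_2)/\gamma$, and
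\[
Q(\tilde\nu_1+k\nu_2)=\gamma\big(\tilde x+k^2(1-x)\big).
\]
The bracket is positive, since otherwise $z$ would vanish identically. The definition of $\gamma$ and the Cauchy--Schwarz inequality give
\[
\tilde x+k^2(1-x)\le\big(\tilde x+|k|(1-x)\big)^2\le(\tilde x+1-x)\big(\tilde x+k^2(1-x)\big).
\]
Hence $\tilde x\ge x$. Exchanging the two solutions gives $x\ge\tilde x$. So $0<x=\tilde x<1$ and both inequalities above are equalities. It follows that $|k|=1$ and that $z$ comes from a ground state. Uniqueness gives $z=\tilde y$ and $z=\pm y$, contrary to $0<\alpha<\tilde\alpha$.

Thus $W$ has one sign at all intermediate stages. Until the first impact, $y=(\alpha/\tilde\alpha)\tilde y$. That impact therefore belongs to $\tilde y$, and it makes $W$ negative. $\square$

\begin{lemma}\label{trap}
If $a$ is not constant, there is an interval $J=[\alpha_-,\alpha_+]\subset(0,\infty)$ meeting $S$ such that one of the following holds:
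\begin{enumerate}
\item[(i)] Neither endpoint belongs to $S$.
\item[(ii)] $S=(0,\infty)$, and for every $r>0$ neither endpoint minimizes $\alpha+rB(\alpha)$ on $J$.
\end{enumerate}
\end{lemma}

\noindent\emph{Proof.} If $S\ne(0,\infty)$, take $\alpha_-\notin S$ and $\alpha_+=\kappa\alpha_-$. Assume now that $S=(0,\infty)$. Then $\beta$ has a fixed sign. The function $B$ is continuous and injective, with $B(\kappa\alpha)=B(\alpha)/\kappa$. It is therefore a decreasing homeomorphism of $(0,\infty)$.

\emph{Step 1: $u$ has a zero.} Otherwise we may take $u>0$. Since $d(u/v)/dt=v^{-2}$ and $|u/v|$ grows from period to period, also $v>0$. As $u/v$ is strictly increasing, $G(t,s)^2<G(t,t)G(s,s)$ for $t\ne s$. The ground states are then the measures $\delta_s$ with $s$ in the set $\mathcal M$ where $uv$ is maximal.

For such $s$ we have $\alpha=1/u(s)$ and $\dot u(s)v(s)=1/2$. The bound $|y|\le1$ gives $u\le u(s)$ on $(-\infty,s]$. If $(s,s')$ were a gap of $\mathcal M$, then $u(s)<u(s')$, and $u$ would take no value between these two on $\mathcal M$. This contradicts $S=(0,\infty)$. Hence $uv$ is constant. Then $\dot u/u$ is constant, and so is $a$, which was excluded.

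\emph{Step 2: a grazing ground state.} Let $u(t_1)=0$, and let $t_0$ be the first time at which $|u|$ attains its maximum over $(-\infty,t_1]$. Then $\dot u(t_0)=0$. Put $\alpha_-=1/|u(t_0)|$. The corresponding solution $y$ touches the wall at $t_0$ and has all its impacts later.

The running maximum $\hat u(t)=\max_{s\le t}|u(s)|$ is locally Lipschitz, and $\ln(\hat u(t_0)-\hat u(t))\to-\infty$ as $t\uparrow t_0$. There are thus points of differentiability $s\uparrow t_0$ along which
\[
\frac{\hat u'(s)}{\hat u(t_0)-\hat u(s)}\to+\infty .
\]
At each of them $|u|$ reaches a new level for the first time, and $|\dot u(s)|\ge\hat u'(s)$. The solution $\tilde y$ with $\alpha=1/|u(s)|$ has its first impact at $s$, with impulse $f_0=2\alpha|\dot u(s)|$. Along this sequence,
\begin{equation}
\alpha\downarrow\alpha_-,\qquad \frac{f_0}{\alpha-\alpha_-}\to\infty .
\label{sqrt}
\end{equation}

\emph{Step 3: later impacts cannot cancel this impulse.} Let $d(t)$ be the distance between the phase points of $\tilde y$ and $y$. We know that $\tilde y\to y$ uniformly, and hence that $d\to0$ wherever $|y|<1$.

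Surround the impacts of $y$ by small disjoint closed intervals, to the right of $t_0$, in which $y$ has no other contact with the walls. Each impact is transversal, so the flow across its interval is a local $C^1$ diffeomorphism. The value of $d$ at the left end is thus at most a constant times its value at the right end.

Now consider an interval $[t',t'']$ between two of these, or between the last one and a fixed late time. There $y$ has no impacts, but $\tilde y$ may have some, of total impulse $f$. At each of them $y\tilde y\ge1/2$, so together they lower $W$ by at least $f/2$. Lemma~\ref{order} gives $W(t')\le0$, and therefore
\[
f/2\le|W(t'')|\le Cd(t'').
\]
Variation of constants now gives $d(t')\le C(d(t'')+f)\le C'd(t'')$. The same estimate of $W$, applied before the first impact of $y$, bounds $f_0$ by a constant times $d$ at the start of the first small interval.

At the late time, $d\le C|B(\alpha)-B(\alpha_-)|$. Working backwards through the finitely many intervals, and using that $B$ decreases, we obtain
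\[
f_0\le C\big(B(\alpha_-)-B(\alpha)\big).
\]
By Eq.~(\ref{sqrt}), for every $r>0$ there are points $\alpha>\alpha_-$, arbitrarily close to $\alpha_-$, at which $\alpha+rB(\alpha)<\alpha_-+rB(\alpha_-)$.

Time reversal exchanges $u$ with $v$ and $\alpha$ with $B$. It yields a point $\alpha_+$ with the same property on its left. A translation ensures that $\alpha_+>\alpha_-$. $\square$

\subsection{Chaotic Solutions}

We now prove Theorem~\ref{th:chaos}. Take $J$ from Lemma~\ref{trap}. Choose $R>1$ so that every ground state with $\alpha\in J$ has $|y|\le1/4$ for $|t|\ge R-1$. Fix a multiple $D>2R$ of $2T$. The set of admissible shapes
\[
\mathcal T=\{\sigma:\ {\rm supp}\,\sigma\subset[-R,R],\ \|\sigma\|\le1,\ \alpha(\sigma)\in J,\ Q(\sigma)\ge0.9\gamma\}
\]
is weakly compact and contains those ground states. Let $L$ be a large multiple of $2T$, and put $\epsilon=e^{-\mu L}$. All estimates below are uniform in the code and in the length of the chain.

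For $|j|\le n$, let $\nu_j$ be the translate by $c_j$ of $e_j\sigma_j$, where $\sigma_j\in\mathcal T$ and $e_j=\pm1$. In case (ii) choose the signs so that $e_je_{j+1}$ is opposite to the fixed sign of $\beta$ on ground states. In case (i) they are arbitrary. With $\alpha_j=\alpha(\sigma_j)$ and $\beta_j=\beta(\sigma_j)$, we have exactly
\begin{equation}
\Gamma_{ij}=e_ie_j\gamma^2\beta_i\alpha_j\,e^{-\mu(c_j-c_i)},\qquad i<j .
\label{inter}
\end{equation}
For large $L$ the $\nu_j$ form a chain. Fix the two end shapes to be ground states in $\mathcal T$, and minimize $\Phi$ over the other shapes. A minimum exists by compactness. We show that the constraints on $Q$ and $\alpha$ are inactive there.

Replace one inner shape $\sigma_j$ by any ground state $\sigma'\in\mathcal T$, and mark the new quantities by primes. Since $0\le\Phi'-\Phi=-m'^{\top}(\Gamma'-\Gamma)m$,
\begin{equation}
m_jm_j'\big(\gamma-Q(\sigma_j)\big)+\sum_{i\ne j}(m_im_j'+m_i'm_j)(\Gamma'_{ij}-\Gamma_{ij})\le0 .
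\label{comp}
\end{equation}
The sum is $O(\epsilon)$. Hence $Q(\sigma_j)=\gamma-O(\epsilon)$ for every $j$, and all entries of $m$ and $m'$ equal $\gamma^{-1}+O(\epsilon)$. By compactness of $\mathcal T$, the shapes approach the set of ground states uniformly as $L\to\infty$. In case (i) this already gives $\alpha_j\ne\alpha_\pm$ for large $L$.

In case (ii), each $\beta_i$ has the fixed sign and is bounded away from zero. Drop the first term of Eq.~(\ref{comp}), which is nonnegative. The terms with $|i-j|\ge2$ total $O(\epsilon^2)$. Inserting Eq.~(\ref{inter}) in the remaining two gives
\[
\alpha_j+r_j|\beta_j|\le\alpha'+r_jB(\alpha')+O(\epsilon)\qquad\text{for all }\alpha'\in J,
\]
where
\[
r_j=\frac{\alpha_{j+1}}{|\beta_{j-1}|}\,e^{\mu D(\omega_{j-1}-\omega_j)}
\]
lies in a fixed compact subset of $(0,\infty)$. Suppose that $\alpha_j$ were an endpoint of $J$ in minimizing chains with arbitrarily large $L$. Passing to a limit, that endpoint would minimize $\alpha+rB(\alpha)$ on $J$ for some $r>0$. This contradicts Lemma~\ref{trap}.

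Thus, for a sufficiently large fixed $L$, Lemma~\ref{el} applies in every inner window. Each $G\sigma_j/\gamma$ is uniformly close to the solution of a ground state. So $|y|\le1/2$ at all times at distance at least $R-1$ from the centers. In particular, there are no atoms at the edges of the inner windows. Therefore $y$ is a bouncing solution between the two end windows.

Each inner window contains at most $1+2R/\ell$ impacts, with total impulse between $3/(4\gamma)$ and $5/(4\gamma)$. Let $n\to\infty$ along a diagonal subsequence on which the times and impulses converge. Impacts stay $\ell$-separated, so the reflection law passes to the limit. Impacts whose impulse tends to zero disappear, but at least one survives in each window. Undoing the changes of sign gives the required wound solution. $\square$

\section{Mathieu Equation}

We turn to the size of the Lyapunov exponent. Define
\[
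H=p^2+ay^2,\qquad U=p\xi-y\eta,\qquad Z=p\eta+ay\xi,
\]
so that $H\xi=pU+yZ$ and $H\eta=pZ-ayU$. For differentiable $a$, between crossings,
\begin{equation}
\dot H=\dot ay^2,\qquad \dot U=0,\qquad \dot Z=\dot ay\xi .
\label{uz}
\end{equation}
By rule (\ref{salt}), $H$ and $Z$ are continuous at a crossing, while $U$ changes by $2Z/|p|$.

If $a=-\mu^2$, then $Z$ is constant and $U$ grows at most linearly. Hence $\lambda=0$ almost everywhere, although $\mu>0$. A discrepancy persists under strong parametric driving,
\[
a(t)=A-2q\cos2t,\qquad T=\pi .
\]
Logarithmic estimates for slowly modulated systems have been obtained heuristically from the separatrix map \cite{Sh}. The following bound is rigorous.

\begin{theorem}\label{th:log}
There are absolute constants $c,C>0$ with the following properties.
\begin{enumerate}
\item[(a)] If $q\ge2$ and $|A|\le q$, the mean of $\lambda$ over the rectangle $|y|\le1$, $|p|\le\sqrt q$ is at most $C\ln q$.
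\item[(b)] For every large $q$, some $A\in[-q,q]$ lies in an instability tongue and has $\mu\ge c\sqrt q$.
\end{enumerate}
For the parameters in (b), therefore, $\lambda<\mu/2$ outside a fraction $O(\ln q/\sqrt q)$ of the rectangle.
\end{theorem}

\noindent\emph{Proof of (a).} Put $N^2=8q$, which bounds $|a|$, $|\dot a|$ and $|\ddot a|$. The wound flow preserves area, and crossings occur with the flux measure $|p|\,dp\,dt$. This measure is finite on bounded sets, and $\dot H$ is bounded. As for billiards, almost every orbit thus meets $y=\pm1$ only transversally, and only finitely often per period.

Where $|H|<1$ we use the norm $n_0=|\xi|+|\eta|/N$. Its logarithmic growth rate is at most $N$, and a crossing multiplies it by at most $1+2N/|p|$.

Where $|H|\ge1$ we put $X=U/H$ and $Y=Z-\dot ay^2X/2$. Equation~(\ref{uz}) becomes
\[
\dot X=-\frac{\dot H}{H}X,\qquad
\dot Y=\frac{\dot H}{H}\,(Y+\dot ay^2X)-\frac{\ddot a}{2}y^2X .
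\]
The norm $n_1=|X|+|Y|/N^2$ has logarithmic growth rate at most $2|\dot H/H|+1/2$. At a crossing, $\Delta X=2Z/(|p|H)$ and $\Delta Y=-\dot a\,\Delta X/2$, with $|Z|\le N^2n_1$. So $n_1$ is multiplied by at most $1+3N^2/|pH|$. On $|H|=1$ the two norms agree within a fixed power of $N$.

We bound the logarithmic growth over one period in three parts.

First, $H$ is monotone on each half period and has total variation at most $N^2$. If $|H(0)|>2N^2$, the norm is never switched and $\int|\dot H/H|\,dt\le1$. Otherwise it is switched at most four times, and the integral of $|\dot H/H|$ over the times with $|H|\ge1$ is $O(\ln N)$. The initial conditions of this second kind have area $O(N)$.

Second, for any $t$ and $y$ the set of $p$ with $|H|<1$ has length at most $2\sqrt2$. Integrated over initial conditions, both the continuous growth and the crossings in this region contribute $O(N)$.

Third, crossings with $|H|\ge1$ contribute at most
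\[
\int_0^\pi\!\!\int_{|p^2+a|\ge1}\frac{3N^2}{|p^2+a|}\,dp\,dt
\le CN^2\ln N\int_0^\pi\frac{dt}{\sqrt{|a(t)|}}\le C'N\ln N .
\]
The last step uses $|A|\le q$, which makes the zeros of $a/q$ uniformly simple.

The growth over one period is therefore at most $C+g(y,p)$, where $g\ge0$ has integral $O(N\ln N)$ over the whole phase space. Our norms differ from the Euclidean norm by factors polynomial in $N$ and $p$, and $p^2$ grows at most linearly in time. They thus give the same exponent. Birkhoff's theorem for $\sigma$-finite measures yields $\pi\lambda\le C+g^*$ almost everywhere, with $\int g^*\le\int g$. Dividing by the area $4\sqrt q$ of the rectangle proves (a).

\medskip
\noindent\emph{Proof of (b).} Let $y_1,y_2$ solve Eq.~(\ref{hill}) with initial data $(1,0)$ and $(0,1)$ at $t=0$. Since $a$ is even, the monodromy matrix has trace $2+4\dot y_1y_2$, evaluated at $\pi/2$ \cite{MW}.

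On $[0,\pi/8]$ we have $a\le-0.4q$. For large $q$, both velocities therefore exceed $e^{c\sqrt q}$ at the first zero of $a$. The quantity $\dot y_i^2+ay_i^2$ is nondecreasing on $[0,\pi/2]$. Hence both phase points at $\pi/2$ have length at least $e^{c\sqrt q}/\sqrt{3q}$.

By Sturm comparison, $y_1$ has at most $\sqrt q/6+1$ zeros in $[0,\pi/2]$ when $A=-q$, and at least $\sqrt q/4-1$ when $A=q$. Its phase angle at $\pi/2$ therefore changes by more than $\pi$ between these values of $A$. Choose $A$ so that $y_1=\dot y_1$ at $\pi/2$. The Wronskian gives $\dot y_2-y_2=1/y_1$ there. Both $|\dot y_1|$ and $|y_2|$ are then exponentially large in $\sqrt q$, and so is the modulus of the trace. This gives $\mu\ge c\sqrt q$ after decreasing $c$. Finally, $a\ge q/2$ on a fixed interval about $\pi/2$, so every solution has zeros. $\square$

\section{Sampled Winding Model}

The obstruction to equality is the jump (\ref{salt}), which arises because neighboring solutions are wound at different times. Suppose instead that we follow Eq.~(\ref{hill}) freely and wind only at the times $t_0+nT$. The derivative of the period map is then the monodromy matrix $M(t_0)$. A suitable phase $t_0$ also makes this map invertible.

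\begin{theorem}\label{th:saw}
Suppose that $\mu>0$ and $u$ has a zero. There are $t_0$ and $b\ne0$ such that reducing $y$ and $z=b\dot y$ modulo $2$ into $[-1,1)$ at the times $t_0+nT$ gives, up to the overall sign of $\rho$, the sawtooth map
\[
z'=z+Ky,\qquad y'=y+z'\pmod 2,\qquad K=2\cosh\mu T-2>0 .
\]
Every orbit that avoids the discontinuities has $\lambda=\mu$.
\end{theorem}

\noindent\emph{Proof.} The eigenvectors of $M(t_0)$ are $(u,\dot u)$ and $(v,\dot v)$ at $t_0$. Hence $M_{22}=\rho w+(1-w)/\rho$, where $w=\dot u(t_0)v(t_0)$. We have $w=1$ at zeros of $u$ and $w=0$ at zeros of $v$. By continuity, $M_{22}={\rm sgn}\,\rho$ for some $t_0$. Since the determinant is one,
\[
({\rm sgn}\,\rho)\,M=\begin{pmatrix}1+bb'&b\\ b'&1\end{pmatrix}
\]
for some $b,b'$. Taking the trace gives $bb'=K$. Substituting $z=b\dot y$ gives the stated map, whose derivative is constant with spectral radius $e^{\mu T}$. $\square$

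\medskip
For $K>0$ the sawtooth map preserves area on the torus and is known to be ergodic and mixing \cite{Va,Ch}. It commutes almost everywhere with the change of sign, so its negative has the same square and is mixing too. Thus, in every instability tongue, sampled winding gives a bounded mixing system whose Lyapunov exponent equals the Floquet index.

\section{Conclusions}

The qualitative relationship proposed in Ref.~\cite{KP} holds throughout the class of Hill equations. A resonant equation becomes chaotic under winding if and only if its coefficient is not constant. The quantitative relationship depends on how the winding is done. For continuous winding the crossings contribute to the variational equation, and under strong driving the Lyapunov exponent is far below the Floquet index for most initial conditions in the rectangle of Theorem~\ref{th:log}. For winding once per period the two are equal.

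Two questions remain. Theorem~\ref{th:chaos} gives positive topological entropy, but it does not show that the chaotic solutions of the continuously wound equation occupy positive area. Also, $L$ is obtained by compactness, so the proof gives no explicit rate as the parameters approach a stability boundary.

\end{document}
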